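\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Pro}{\mathbf{P}}
\newcommand{\Es}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\br}{\langle M\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{definition}
\newtheorem{thm}{{\it Theorem}}[section]
\newtheorem{Lemma}{{\it Lemma}}[section]
\newtheorem{rem}{{\it Remark}}[section]

\title{Universal error bounds and strong consistency of the MLE for autoregressive coefficients under arbitrary Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Maximum Likelihood Estimator (MLE) of the coefficients of an autoregression of order $p$, or more generally of $p$ commuting causal filters, driven by a Gaussian noise with known covariance. The noise need not be stationary and the coefficients are unrestricted. We prove that the error, measured in the metric of the observed information, has a Gaussian tail with a constant that depends on $p$ alone. The bound holds at every sample size, simultaneously for all later estimates. Hence the MLE is strongly consistent at every parameter at which the smallest eigenvalue of the information diverges, however slowly. Outside a null set of parameters, no estimator can do without this condition. Applications are given to autoregressions of infinite order and to stochastic delay equations.
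\end{abstract}

\section{Statement of the problem}
\subsection{Introduction}

In a Gaussian regression with a nonrandom design, the likelihood ratio statistic has the $\chi^2_p$ law whatever the design and the sample size. The MLE is strongly consistent exactly when the smallest eigenvalue $\lambda_{\min}$ of the information matrix diverges \cite{AT,LRW}. Both facts are lost when the regressors depend on the past of the noise. Lai and Wei \cite{LW82} proved strong consistency under the additional condition
\begin{equation}\label{LW}
\log\lambda_{\max}=o(\lambda_{\min}),
\end{equation}
and showed that it cannot be dropped. Without it one has consistency only for almost every parameter \cite{Sternby}. Likewise, the usual finite sample bounds \cite{PLS,APS} need a regularized information matrix and contain its log-determinant. Chen, Qian, Rakhlin and Zhivotovskiy \cite{CQRZ} have recently shown that for $p\ge2$ and general predictable regressors there is no nontrivial scale invariant bound.

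Autoregressive (AR) models have therefore been studied through their characteristic roots. For white noise, strong consistency for all positions of the roots is proved in \cite{LW83}, by separating the explosive part from the rest. An exponential inequality valid for every parameter is known for $p=1$ \cite{BT}, and finite sample bounds depending on the spectral structure of the system are given in \cite{SMTJR,SR}. In continuous time, one delay equation with two parameters already leads to eleven cases \cite{GK}. One-parameter equations with a general delay measure are treated in \cite{BP}.

For dependent noise our starting point is the work of Brouste, Cai and Kleptsyna \cite{BCK}. They assume that the noise is Gaussian, stationary and regular. They prove consistency and asymptotic normality of the MLE in the stable AR($p$) model, and strong consistency for all parameters when $p=1$. Soltane \cite{Sol} added almost sure results in the stable case, under a decay condition on the partial correlations.

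We show here that neither the roots nor the structure of the noise matter. For \emph{every} Gaussian noise and \emph{every} parameter, the likelihood ratio statistic has a tail of $\chi^2$ type, and $\lambda_{\min}\to\infty$ suffices for strong consistency. The only properties of the lag operators that we use are that they are causal and that they commute.

\subsection{Statement of the problem}

Let $\xi=(\xi_n,\,n\ge1)$ be a centered Gaussian sequence. The covariance matrices $\Gamma_N$ of $\xi^{(N)}=(\xi_1,\dots,\xi_N)^*$ are known and positive definite, and otherwise arbitrary. Here $*$ stands for transposition. We observe the process
\begin{equation}\label{model}
X_n=\sum_{i=1}^p\vt_i\,(F_iX)_n+\xi_n,\qquad (F_iX)_n=\sum_{m=1}^{n-1}F_i(n,m)X_m,\qquad n\ge1,
\end{equation}
where $\vt\in\R^p$ is unknown. The $F_i$ are known strictly lower triangular matrices such that
\begin{equation}\label{comm}
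F_iF_j=F_jF_i,\qquad 1\le i,j\le p .
\end{equation}
Let $S$ be the shift, $(SX)_n=X_{n-1}$ with $X_0=0$. The choice $F_i=S^i$ gives the AR($p$) model of \cite{BCK}. More generally, \eqref{comm} holds for all time invariant filters
\begin{equation}\label{conv}
F_i=f_i(S),\qquad f_i(z)=\sum_{j\ge1}f_{ij}z^j,
\end{equation}
where the series are formal and need not converge.

The log-likelihood $\log\mathcal L(\vt,X^{(N)})$ is quadratic in $\vt$. Its Hessian is $-\br_N$, where
\[
\br_N=\Big(\big((F_iX)^{(N)}\big)^*\,\Gamma_N^{-1}\,(F_jX)^{(N)}\Big)_{i,j\le p}
\]
is the observed information. This matrix is nondecreasing in $N$. Its determinant is a polynomial in $X^{(N)}$, so it is either identically zero or almost surely positive. We assume that the second case occurs for some $N$, and we call $N_0$ the first such $N$. For AR($p$), $N_0=p+1$. Our object is the MLE $\hat\vt_N$, $N\ge N_0$, under the law $\Pro_\vt$ of $X$.

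The proof has three stages. First, commutation implies that the suitably normalized regression operators become bounded after a change of Euclidean norm of bounded rank. Next, a mixture of likelihood ratios in the new norm gives the bound at a fixed time. Finally, an induction on $p$ makes the bound uniform in time.

Section \ref{Results} states the theorems and gives examples. Section \ref{prelim} rewrites the model in terms of innovations. The three stages are carried out in Section \ref{Aux}, and the theorems are deduced in Section \ref{proofs}.

\section{Results and illustrations}\label{Results}
\subsection{Results}

\begin{thm}\label{main}
For each $p$ there is a constant $C_p$, depending on $p$ only, with the following property. For every noise, all filters satisfying \eqref{comm}, every $\vt\in\R^p$, every $N\ge N_0$ and every $x>0$,
\begin{equation}\label{maxineq}
\Pro_\vt\Big\{\sup_{n\ge N}\,(\hat\vt_n-\vt)^*\br_N(\hat\vt_n-\vt)>x\Big\}\le 2e^{-x/C_p}.
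\end{equation}
\end{thm}

\begin{rem}
The term $n=N$ is the likelihood ratio statistic $2\log\big(\mathcal L(\hat\vt_N,X^{(N)})/\mathcal L(\vt,X^{(N)})\big)$. So the usual confidence ellipsoid, with threshold $C_p\log(2/\delta)$, has level at least $1-\delta$ in all these models at once. The constant given by the proof is large, and we do not try to optimize it.
\end{rem}

For $\alpha\in\R^p\setminus\{0\}$ let $s_N=\alpha^*\br_N^{-1}\alpha$ be the squared standard error of $\alpha^*\hat\vt_N$. We write $\adj$ for the adjugate matrix.

\begin{thm}\label{strong}
Assume \eqref{comm}.
\begin{enumerate}
\item For every $\vt$, the event $\{s_N\to0\}$ has probability $0$ or $1$. It has probability $1$ if and only if
\[
\inf_{N\ge N_0}\frac{\Es_\vt\,\alpha^*\adj(\br_N)\,\alpha}{\Es_\vt\det\br_N}=0 .
\]
\item For every $\vt$ at which $s_N\to0$,
\[
\limsup_{N\to\infty}\frac{|\alpha^*(\hat\vt_N-\vt)|^2}{s_N\log\log(1/s_N)}\le C_p\qquad\Pro_\vt\text{-a.s.}
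\]
In particular, $\hat\vt_N\to\vt$ a.s. at every $\vt$ at which $\lambda_{\min}(\br_N)\to\infty$.
\item Conversely, suppose that some estimator of $\alpha^*\vt$ is consistent in probability at each point of a Borel set $\Theta$. Then $s_N\to0$ $\Pro_\vt$-a.s. for Lebesgue almost every $\vt\in\Theta$.
\end{enumerate}
\end{thm}

\begin{rem}
Assertion 2 removes both condition \eqref{LW} and the exceptional set of \cite{Sternby}. Assertion 3 is the Bayesian argument of \cite{Sternby}, included to show that the hypothesis is the natural one. We do not claim the converse at every single parameter.
\end{rem}

The next two theorems describe classes of models in which the information always diverges.

\begin{thm}\label{stat}
Let the filters be of the form \eqref{conv}, with linearly independent series $f_i$, and let $\mathbb K\subset\R^p$ be compact. There are $c>0$ and $N_1$, depending only on the filters and on $\mathbb K$, such that for every stationary noise, every $\vt\in\mathbb K$, $N\ge N_1$ and $u>0$,
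\[
\Pro_\vt\Big\{\sup_{n\ge N}\|\hat\vt_n-\vt\|>u\Big\}\le3e^{-cN\min(u^2,1)} .
\]
Moreover, $\|\hat\vt_N-\vt\|^2=O(N^{-1}\log\log N)$ a.s.
\end{thm}

Since \eqref{maxineq} does not involve the number of observations, it passes to continuous time. Let $W$ be a Brownian motion and consider
\begin{equation}\label{sdde}
dX_t=\sum_{i=1}^p\vt_i\,g_i(t)\,dt+dW_t,\qquad g_i(t)=\int_{[0,t]}X_{t-u}\,a_i(du),\qquad X_0=0 .
\end{equation}
The $a_i$ are locally finite signed measures on $[0,\infty)$, whose restrictions to some interval $[0,t_0)$ are linearly independent. Here $\br_t=\int_0^tg(s)g(s)^*ds$ and $\hat\vt_t=\br_t^{-1}\int_0^tg(s)\,dX_s$.

\begin{thm}\label{delay}
In model \eqref{sdde}, for every $\vt\in\R^p$, the matrix $\br_{t_0}$ is a.s. invertible, and \eqref{maxineq} holds with real $n\ge N\ge t_0$. The variables $\sqrt t\,\sup_{s\ge t}\|\hat\vt_s-\vt\|$, $t\ge t_0$, are bounded in probability. In particular, the MLE is strongly consistent.
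\end{thm}

\subsection{Examples}

\paragraph{Models covered.}
Theorems \ref{main} and \ref{strong} allow any mixture of stable, unit and explosive roots. The noise may be fractional Gaussian noise, sampled fractional Brownian motion, or a sequence with arbitrarily changing variances. After listing the coordinates in one sequence, they also cover unilateral autoregressions on a quadrant of the lattice, and vector models $X_n=\sum_i\vt_iA_iX_{n-j_i}+\xi_n$ with known commuting matrices $A_i$.

\paragraph{Slowly growing information.}
Take AR(2) with $\vt=0$ and independent $\xi_n$ of variances $\sigma_n^2$. For $n\ge2$, let $\sigma_{n-1}^2/\sigma_n^2$ equal $1$ if $n$ is even and $1/(n\log n)$ if $n$ is odd. The eigenvalues of $\br_N$ are then of orders $N$ and $\log\log N$. Thus \eqref{LW} fails, while Theorem \ref{strong} applies.

\paragraph{Observed and expected information.}
In the same model let $\sigma_n=1$ for $n<N$, and let $\sigma_N$ be very small. Then $\Es\br_N\ge\sigma_N^{-2}I$. However, the last observation contributes a matrix of rank one, so $\lambda_{\min}(\br_N)\le\tr\br_{N-1}$. Hence $\br_N$ need not be comparable with its mean, and regularizing by the mean cannot prove \eqref{maxineq}.

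\paragraph{Filters that do not commute.}
Consider $X_n=AX_{n-1}+\xi_n$ in $\R^2$, with white noise and all four entries of $A$ unknown. At $A=\rho I$, $\rho>1$, the information diverges but the MLE is inconsistent \cite{Nielsen,PM}. So \eqref{comm} cannot be omitted.

\section{Preliminaries}\label{prelim}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $P_U$ for the orthogonal projection on a subspace $U$. Unless stated otherwise, $C$ and $c$ are positive constants that depend on $p$ only and may change from line to line. The letter $\delta$ denotes a number in $(0,1/2]$, so that constants can be absorbed in powers of $\delta$.

\subsection{Gaussian polynomials}

Let $\psi$ be a polynomial of degree at most $d$ in a standard Gaussian vector of any dimension. If $\psi\ge0$ and $\psi\not\equiv0$, the inequality of Carbery and Wright \cite[Theorem 8]{CW} gives, with an absolute constant $C$,
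\begin{equation}\label{CW}
\Pro\{\psi\le K^{-1}\Es\psi\}\le Cd\,K^{-1/d},\qquad K\ge1 .
\end{equation}
Let $\rho=\psi_1/\psi_2$ be a ratio of two such polynomials and $\bar\rho=\Es\psi_1/\Es\psi_2$. By \eqref{CW} and Markov's inequality,
\begin{equation}\label{ratio}
\Pro\{\rho\notin[\bar\rho/K,\,K\bar\rho]\}\le C(d)\,K^{-1/(2d)} .
\end{equation}
Consequently \eqref{ratio} also holds, with another $C(d)$, when $\bar\rho$ is a median of $\rho$.

For vector valued $\psi$, the Hermite expansion gives $\Es\|\nabla\psi\|_\HS^2\le d\,\Es\|\psi\|^2$. Finally, for scalar $\psi$ and $d\le2$ we have \cite[Theorem 6.7]{Janson}
\begin{equation}\label{chaos}
\Pro\{|\psi|>x(\Es\psi^2)^{1/2}\}\le Ce^{-cx}.
\end{equation}

\subsection{Model transformation}

Write $\xi=L\e$, where $L$ is lower triangular with positive diagonal and the innovations $\e_n$ are independent standard Gaussian variables. For $h\in\R^p$ put $F_h=\sum h_iF_i$ and
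\begin{equation}\label{defG}
G_h=\sum_ih_iG_i=L^{-1}F_h(I-F_\vt)^{-1}L .
\end{equation}
Under $\Pro_\vt$ we have $L^{-1}F_hX=G_h\e$. The matrices $G_i$ are strictly lower triangular and commute. The same is true of their upper left corners of any size.

\subsection{Maximum Likelihood Estimator}

Let $\Pi_n$ be the projection on the first $n$ coordinates. Since $I-F_\vt$ has a unit diagonal, the log-likelihood at $\vt+h$ is $-\frac12\|\Pi_n(\e-G_h\e)\|^2$ up to a constant. Thus $\br_n$ is the Gram matrix of the vectors $\Pi_nG_i\e$. It is the bracket of the martingale $M_n=(\langle\Pi_nG_i\e,\e\rangle)_{i\le p}$, and $\hat\vt_n-\vt=\br_n^{-1}M_n$.

For all $n\ge1$ define
\[
E_n=\{\Pi_nG_h\e:\ h\in\R^p\},\qquad P_n=P_{E_n},\qquad R_n=\Pi_n-P_n .
\]
For $n\ge N\ge N_0$ we have $P_n\e=\Pi_nG_{\hat\vt_n-\vt}\,\e$, and therefore
\begin{equation}\label{geom}
(\hat\vt_n-\vt)^*\br_N(\hat\vt_n-\vt)=\|\Pi_NP_n\e\|^2,\qquad \Pi_NP_n\e\in E_N .
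\end{equation}
The operator $R_n$ projects on the vectors that are supported in $\{1,\dots,n\}$ and orthogonal to all $G_i\e$. Hence
\begin{equation}\label{nested}
R_mR_n=R_m\quad\text{for }m\le n .
\end{equation}
If the Gram determinant at time $n$ vanishes identically, take a maximal subfamily of the $G_i$ for which it does not. This nonrandom subfamily generates $E_n$ almost surely.

\section{Auxiliary results}\label{Aux}

In this section $N$ is a finite horizon, $\e$ is standard Gaussian in $\R^N$, and $G_1,\dots,G_p$ are arbitrary commuting strictly lower triangular $N\times N$ matrices. Let $V(z)$ be the Gram matrix of $G_1z,\dots,G_pz$, and let $D(z)=\det V(z)$. When $D\not\equiv0$, the right nonrandom substitute for $V(\e)$ is
\[
\I=\Es D(\e)\,\big(\Es\adj V(\e)\big)^{-1}.
\]

\begin{Lemma}\label{structure}
Suppose $D\not\equiv0$ and put $k=p^{\,p^2+4}$.
\begin{enumerate}
\item For $K\ge1$, we have $V(\e)\ge K^{-1}\I$ with probability at least $1-CK^{-c}$.
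\item There is a nonrandom symmetric matrix $T$, with $0<T\le I$ and $\rank(I-T)\le k$, such that
\[
\|TG_hT^{-1}\|_\HS^2\le C\,h^*\I h\qquad\text{for all }h\in\R^p .
\]
\end{enumerate}
\end{Lemma}

The first step of the proof is a quantitative form of Amitsur's observation that a locally linearly dependent space of operators contains an operator of small rank (see \cite{BS}). Commutation enters in the third step.

\begin{proof}
The matrices $V$ and $\I$ transform in the same way under a change of basis in $\R^p$, so we may assume $\I=I$. Put $Q(z)=\adj V(z)/\Es D$. Then $Q\ge0$, $\Es Q=I$ and $Q=(D/\Es D)V^{-1}$. Assertion 1 follows from \eqref{ratio} applied to $\tr V^{-1}=\tr\adj V/D$.

\emph{Step 1. There is a subspace $U$ of dimension $r\le p^2$ such that}
\begin{equation}\label{offU}
\|G_i(I-P_U)\|_\HS\le C,\qquad i\le p .
\end{equation}
Let $\omega(z)=G_1z\wedge\dots\wedge G_pz$, so that $\|\omega\|^2=D$. When $D(z)>0$, let $P(z)$ be the projection on the span of the $G_iz$. We claim that
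\begin{equation}\label{wedge}
\|(I-P(z))G_h\|_\HS^2\le\|G_hz\|^2\,\|\nabla\omega(z)\|_\HS^2/D(z).
\end{equation}
The claim does not depend on the basis of $\R^p$, so to check it we may suppose that the $G_iz$ are orthonormal. The derivative of $\omega$ in the direction $y$ is then the orthogonal sum of a multiple of $\omega(z)$ and of the $p$ terms
\[
G_1z\wedge\dots\wedge(I-P(z))G_iy\wedge\dots\wedge G_pz .
\]
So $\|\nabla\omega(z)\|_\HS^2\ge\sum_i\|(I-P(z))G_i\|_\HS^2$, and \eqref{wedge} follows from the Cauchy--Schwarz inequality.

Let $v\in\R^p$ be a unit vector. Recall that $\Es\|\nabla\omega\|_\HS^2\le p\,\Es D$. By \eqref{CW} and Markov's inequality there is a point $z$ with
\[
D(z)>0,\qquad v^*Q(z)v\ge c,\qquad\tr Q(z)\le C,\qquad\|\nabla\omega(z)\|_\HS^2\le C\,\Es D .
\]
The vector $h=Q(z)v$ satisfies $\|h\|\le C$, $\langle h,v\rangle\ge c$ and $\|G_hz\|^2\le CD(z)/\Es D$. By \eqref{wedge}, $G_h$ is within Hilbert--Schmidt distance $C$ of the matrix $P(z)G_h$, which has rank at most $p$.

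Repeat this $p$ times, each time taking $v$ orthogonal to the vectors $h$ already found. We obtain $p$ vectors of norm at most $C$, whose determinant is at least $c$ in absolute value. Each $G_i$ is thus a combination, with bounded coefficients, of the corresponding matrices $G_h$. Let $U$ be the sum of the row spaces of the $p$ matrices $P(z)G_h$. Then \eqref{offU} holds.

\emph{Step 2. Definition of $T$.}
For a word $w=(i_1,\dots,i_m)$ of length $|w|=m$, write $G^w=G_{i_1}\cdots G_{i_m}$. Define $T>0$ by
\begin{equation}\label{defT}
T^{-2}=I+\sum_{1\le|w|\le r}G^wP_U(G^w)^* .
\end{equation}
Then $T\le I$, $\rank(I-T)\le r^2p^r\le k$, and $\|TG^wP_U\|\le1$ for $|w|\le r$. Splitting the last factor of $G^w$ as $G_iP_U+G_i(I-P_U)$ and using \eqref{offU}, we get by induction on the length
\begin{equation}\label{short}
\|TG^w\|\le C,\qquad|w|\le r .
\end{equation}

\emph{Step 3. We have $\|TG_iG^wP_U\|\le C$ also when $|w|=r$.}
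Fix $i$ and a unit vector $u\in U$. Let $z_1,\dots,z_r$ be independent copies of $\e$. Let $H_{s,j}=G_h$, where $h$ is the $j$th column of $Q(z_s)^{1/2}$. Then $\|H_{s,j}z_s\|^2=D(z_s)/\Es D$. Put
\[
\Psi=\sum_{j_1,\dots,j_r}\|TG_iH_{1,j_1}\cdots H_{r,j_r}u\|^2 .
\]
This expression is linear in each $Q(z_s)$. So it is a nonnegative polynomial of degree at most $2pr$ in $(z_1,\dots,z_r)$, and
\[
\Es\Psi=\sum_{|w|=r}\|TG_iG^wu\|^2 .
\]
The vectors $P_Uz_s$ are the columns of a standard Gaussian $r\times r$ matrix, whose inverse has norm at most $C$ with probability close to one. By \eqref{CW}, \eqref{offU} and Markov's inequality, we can fix $z_1,\dots,z_r$ so that $\Psi\ge c\,\Es\Psi$ and, for all $s$ and $j$,
\[
u=\sum_s\gamma_sP_Uz_s,\qquad|\gamma_s|+\tr Q(z_s)+\frac{D(z_s)}{\Es D}+\|G_j(I-P_U)z_s\|\le C .
\]
In particular $\|H_{s,j}P_Uz_s\|\le C$. Since the matrices commute, in the $s$th term we may move $H_{s,j_s}$ to the right:
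\[
TG_iH_{1,j_1}\cdots H_{r,j_r}u=\sum_s\gamma_s\Big(TG_i\prod_{t\ne s}H_{t,j_t}\Big)H_{s,j_s}P_Uz_s .
\]
The matrix in parentheses is a combination, with bounded coefficients, of the $TG^w$ with $|w|=r$. By \eqref{short}, $\Psi\le C$ at the chosen point. Hence $\Es\Psi\le C$, which proves Step 3.

Finally, by \eqref{defT},
\[
\|TG_iT^{-1}\|_\HS^2=\|TG_i(I-P_U)\|_\HS^2+\sum_{0\le|w|\le r}\|TG_iG^wP_U\|_\HS^2\le C ,
\]
because each matrix in the sum has rank at most $r$ and norm at most $C$.
\end{proof}

From now on we write $G'_h=TG_hT^{-1}$, and $\mathcal W$ denotes the range of $I-T$. For $0<\eta<1$ put
\[
\e^\eta=T\e+\eta(I-T)\e .
\]
The eigenvalues of $T+\eta(I-T)$ lie in $[\eta,1]$, and at most $k$ of them differ from $1$. So the density of $\e^\eta$ is at most $\eta^{-k}$ times that of $\e$. Thus, for every function $f\ge0$,
\begin{equation}\label{density}
\Es f(\e^\eta)\le\eta^{-k}\Es f(\e),\qquad\text{and}\qquad\|\e^\eta-T\e\|\le\eta\|P_{\mathcal W}\e\| .
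\end{equation}
We now apply the method of mixtures (see \cite{PLS}) to the matrices $G'_h$.

\begin{Lemma}\label{fixed}
For all $n$ and $\delta$, we have $\Pro\{\|P_n\e\|^2>C\log(1/\delta)\}\le\delta$.
\end{Lemma}

\begin{proof}
Passing to a corner and to a subfamily, we may assume that $n=N$, $D\not\equiv0$ and $\I=I$. Put
\[
\Lambda_h(z)=\tfrac12\|z\|^2-\tfrac12\|z-G'_hz\|^2=\langle z,G'_hz\rangle-\tfrac12\|G'_hz\|^2 .
\]
Since $\det(I-G'_h)=1$, we have $\Es e^{\Lambda_h(\e)}=1$. Let $b=4p+10k+3$, and let $K\ge3$ be so large that $x=b\log K\le K$. Take $\eta=K^{-5}$. By \eqref{density}, the variable
\[
Z=\int_{\|h\|\le2K}e^{\Lambda_h(\e^\eta)}\,dh
\]
satisfies $\Es Z\le CK^{p+5k}$. By Lemma \ref{structure}, outside an event of probability $CK^{-c}$ we have
\begin{equation}\label{good}
V(\e)\ge K^{-1}I,\qquad\|P_{\mathcal W}\e\|^2\le\log K,\qquad\|G'_iT\e\|+\|(G'_i)^*T\e\|\le K\quad(i\le p).
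\end{equation}

Suppose that \eqref{good} holds and that $\|P_N\e\|^2>x$. Choose $h_0$ with $G_{h_0}\e=\sqrt x\,P_N\e/\|P_N\e\|$. Then $\|h_0\|\le K$ and $\|\e\|^2-\|\e-G_{h_0}\e\|^2\ge x$. The matrix $T$ is a contraction and equals $I$ on $\mathcal W^\perp$, so
\[
2\Lambda_{h_0}(T\e)=\|T\e\|^2-\|T(\e-G_{h_0}\e)\|^2\ge x-\log K .
\]
We have $\|\e^\eta-T\e\|\le K^{-4}$ and $\|G'_{h_0}\|\le CK$. Expanding the quadratic form and using \eqref{good}, we get $|\Lambda_{h_0}(\e^\eta)-\Lambda_{h_0}(T\e)|\le C$, and also $\|G'_i\e^\eta\|\le CK$.

The function $h\mapsto\Lambda_h(\e^\eta)$ is quadratic, so its mean over the ball $\|h-h_0\|\le1/K$ is at least $\Lambda_{h_0}(\e^\eta)-C$. Jensen's inequality gives
\[
Z\ge cK^{-p+(b-1)/2}=cK^{p+5k+1}.
\]
By Markov's inequality this has probability at most $C/K$. Therefore $\Pro\{\|P_N\e\|^2>b\log K\}\le CK^{-c}$. Take for $K$ a large power of $1/\delta$.
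\end{proof}

To make the bound uniform in time, we shall reduce all times to $\delta^{-C}$ nonrandom ones. Call a random vector $y$ \emph{admissible} if $y=A\e+v$, where $A$ and $v$ are nonrandom and
\[
\|A\|_\HS\le1,\qquad\|v\|\le1,\qquad\max_n|\tr(\Pi_nA)|\le1 .
\]

\begin{Lemma}\label{frame}
For each $m\le N$ there are at most $C$ admissible vectors with the following property. For every $\delta$, with probability at least $1-\delta$, all unit vectors of $E_m$ are linear combinations of them with coefficients bounded by $\delta^{-C}$.
\end{Lemma}

\begin{proof}
As before we may assume $m=N$, $D\not\equiv0$ and $\I=I$; vectors constructed in a corner are completed by zeros. A unit vector $u=G_h\e$ can be written as
\[
u=\sum_ih_i\,TG_i\e+(I-T)u .
\]
With probability at least $1-\delta$, we have $\|h\|\le\delta^{-C}$ for all such $u$. The last term has coordinates bounded by $1$ in a fixed orthonormal basis of $\mathcal W$. Also $\|TG_i\|_\HS=\|G'_iT\|_\HS\le C$. So it suffices to prove $|\tr(\Pi_nTG_i)|\le C$.

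The subspace $\mathcal V=\ker\Pi_n$ is invariant under $G_i$, so $T\mathcal V$ is invariant under the nilpotent matrix $G'_i$. If $\Pi'$ is the projection on $(T\mathcal V)^\perp$, it follows that $\tr(\Pi'G'_i)=0$. Both $\mathcal V$ and $T\mathcal V$ contain $\mathcal V\cap\mathcal W^\perp$ with codimension at most $k$. Hence $T\Pi_n-\Pi'$ has rank at most $3k$, and its norm is at most $2$. Therefore
\[
|\tr(\Pi_nTG_i)|=|\tr((T\Pi_n-\Pi')G'_i)|\le2\sqrt{3k}\,\|G'_i\|_\HS\le C.\qedhere
\]
\end{proof}

Call a vector process $(Y_n)$ \emph{tame} if, for every $\delta$, its time set has a nonrandom partition into at most $\delta^{-C}$ cells such that
\[
\Pro\{\|Y_n-Y_m\|\le\delta\text{ whenever $n$ and $m$ lie in the same cell}\}\ge1-\delta .
\]
The cells need not be intervals, and the exponent $C$ must depend on $p$ only. Since $\delta$ can be replaced by a power of itself, it is enough to obtain oscillation $C\sqrt\delta$ with probability $1-C\delta$. Taking common refinements of partitions, we deduce from Lemma \ref{frame}:
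\begin{itemize}
\item[(T)] Let $H_n$ be random linear maps such that $(H_ny)$ is tame for every admissible $y$. Then, for each $m$, the processes $(H_nu)$ with $u\in E_m$, $\|u\|=1$, are tame, with one partition and one event for all $u$.
\end{itemize}
For $y\in\R^N$ we write $[y]=(y,\langle y,\e\rangle)\in\R^{N+1}$.

\begin{Lemma}\label{tame}
For every admissible $y$, the process $([R_ny])_{n\le N}$ is tame.
\end{Lemma}

\begin{proof}
We use induction on $p$.

\emph{The case $p=0$.} Here $R_n=\Pi_n$, and we use chaining. Put $w_n=\Es\|\Pi_ny\|^2\in[0,2]$ and $\tau_n=\tr(\Pi_nA)\in[-1,1]$. For $m\le n$ and $\Delta=(\Pi_n-\Pi_m)y$,
\[
\Es\|\Delta\|^4\le3(w_n-w_m)^2,\qquad\Es\langle\Delta,\e\rangle^2\le(\tau_n-\tau_m)^2+2(w_n-w_m).
\]
Let $\pi_jn$ be the first time at which $(w,\tau)$ lies in the same dyadic square of side $2^{-j}$ as $(w_n,\tau_n)$. There are at most $C4^j$ pairs $(\pi_jn,\pi_{j+1}n)$. By \eqref{chaos}, the increment of $[\Pi_ny]$ over such a pair exceeds $2^{-j/4}$ in norm with probability at most $C\exp(-c2^{j/4})$. For large $j$ the values at $n$ and at $\pi_jn$ coincide a.s. Summing over $j\ge j_0$, we find that with probability $1-C2^{-j_0}$ the oscillation on each level set of $\pi_{j_0}$ is at most $C2^{-j_0/4}$. This is tameness.

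\emph{The induction step.} Let $R'_n$ be the projections associated with $G_1,\dots,G_{p-1}$, and put
\[
d_n=\|R'_nG_p\e\|^2,\qquad q_n=R'_nG_p\e/\sqrt{d_n}\in E_n,\qquad\gamma_n=\langle y,q_n\rangle,
\]
with $q_n=0$ if $d_n=0$. Then $[R_ny]=[R'_ny]-\gamma_n[q_n]$. We have to show that $(\gamma_n[q_n])$ is tame.

By \eqref{nested}, $d_n$ is nondecreasing, and
\begin{equation}\label{qq}
R'_mq_n=\sqrt{d_m/d_n}\;q_m\qquad(m\le n,\ d_n>0).
\end{equation}
Each $d_n$ is a ratio of two Gram determinants. So it either vanishes a.s., or it satisfies \eqref{ratio} with $\bar\rho=\mu_n$, its smallest median. The sequence $\mu_n$ is nondecreasing. We call \emph{stages} the nonempty intervals $\{n:2^j\le\mu_n<2^{j+1}\}$, $j\in\mathbb Z$. At times outside all stages, $q_n=0$.

\emph{(a) On each stage $J$ the process $([q_n])$ is tame, and}
\begin{equation}\label{stage}
\Pro\Big\{\max_{n\in J}\|[q_n]\|^2>C\log(1/\delta)\Big\}\le\delta .
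\end{equation}
Let $n_-$ and $n_+$ be the ends of $J$, and put $u_n=R'_nq_{n_+}$. By \eqref{qq}, $[q_n]=[u_n]/\|u_n\|$. By \eqref{ratio} there is $a=a(p)$ such that, with probability $1-\delta$, we have $\|u_n\|\ge(d_{n_-}/d_{n_+})^{1/2}\ge\delta^a$ on $J$. By the induction hypothesis and (T), the process $([u_n])$ is tame.

Take its partition for the value $\delta^b$, where $b\ge1$, and choose one time $m$ in each cell. Since $q_m\in E_m$, we have $\|[q_m]\|^2\le1+\|P_m\e\|^2$. By Lemma \ref{fixed} and a union bound, with probability $1-\delta$ this is at most $Cb\log(1/\delta)$ at all chosen times. For $n$ in the cell of $m$,
\[
\|[q_n]-[q_m]\|\le\frac{\|[u_n]-[u_m]\|}{\|u_n\|}\big(1+\|[q_m]\|\big)\le\delta^{b-a}\Big(1+\sqrt{Cb\log(1/\delta)}\Big).
\]
This is at most $\delta$ if $b=b(p)$ is large. The total exceptional probability is at most $3\delta$, and both claims follow.

\emph{(b) For each $\delta$ there is a nonrandom union $J(\delta)$ of at most $\delta^{-C}$ stages such that, with probability at least $1-\delta$, we have $|\gamma_n|\le\delta$ for all $n\notin J(\delta)$.}

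Take the partition for $([R'_ny])$ and the value $\delta$. Let $n$, with $\mu_n>0$, lie in a cell whose first element is $m$. Since $\gamma_n=\langle R'_ny,q_n\rangle$, formula \eqref{qq} gives
\[
|\gamma_n|\le\|R'_ny-R'_my\|+\|y\|\sqrt{d_m/d_n}.
\]
With probability $1-2\delta$, the first term is at most $\delta$ for all $n$, and $\|y\|\le1/\delta$. If $\mu_m=0$, the second term vanishes.

If $\mu_m>0$, put into $J(\delta)$ all the stages containing a time $n$ with $\mu_m\le\mu_n<K^3\mu_m$. There are at most $3\log_2K+2$ of them. Let $m'$ be the first time with $\mu_{m'}\ge K^3\mu_m$, if there is one. By \eqref{ratio}, with probability $1-CK^{-c}$ we have $d_m/d_n\le d_m/d_{m'}\le1/K$ for all $n\ge m'$. Choose for $K$ a power of $1/\delta$, at least $\delta^{-4}$, so large that these exceptional probabilities sum to at most $\delta$ over all cells. Then $|\gamma_n|\le2\delta$ outside $J(\delta)$ with probability $1-3\delta$. Replacing $\delta$ by a power of itself gives (b).

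\emph{(c) Conclusion.}
Let $\delta_i=2^{-i}\delta$, $i\ge0$. Apply (b) to each $\delta_i$, and apply \eqref{stage}, with a power of $\delta_i$, to each stage in $J(\delta_i)$. With probability $1-4\delta$ we have, for all $i$,
\[
|\gamma_n|\le\delta_i\ \text{ outside }J(\delta_i),\qquad\|[q_n]\|^2\le C\log(1/\delta_i)\ \text{ on }J(\delta_i).
\]
Let $n\notin J(\delta_0)$. If $n$ belongs to no $J(\delta_i)$, then $\gamma_n=0$. Otherwise let $i\ge1$ be the first index with $n\in J(\delta_i)$. Then
\[
\|\gamma_n[q_n]\|\le\delta_{i-1}\sqrt{C\log(1/\delta_i)}\le C\sqrt\delta .
\]
So the complement of $J(\delta_0)$ can be taken as a single cell.

On each of the at most $\delta^{-C}$ stages in $J(\delta_0)$, use the partition from (a) for a high power of $\delta$. We have
\[
\|\gamma_n[q_n]-\gamma_m[q_m]\|\le\|y\|\,\big(1+\|[q_m]\|\big)\,\|[q_n]-[q_m]\| .
\]
So with probability $1-C\delta$ the oscillation on all these cells is at most $\delta$. The total number of cells is at most $\delta^{-C}$.
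\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Fix a finite horizon $N'\ge N$. By \eqref{geom}, for $N\le n\le N'$,
\[
\|\Pi_NP_n\e\|=\max_{u\in E_N,\ \|u\|=1}\big(\langle u,\e\rangle-\langle R_nu,\e\rangle\big).
\]
By Lemma \ref{tame} and (T), these times can be divided into at most $\delta^{-C}$ nonrandom cells on which, with probability $1-\delta$, this quantity oscillates by at most $\delta$. Choose one time $n$ in each cell. By Lemma \ref{fixed} and a union bound, with probability $1-\delta$ we have $\|\Pi_NP_n\e\|^2\le\|P_n\e\|^2\le C\log(1/\delta)$ at all chosen times. Hence
\[
\Pro\Big\{\max_{N\le n\le N'}\|\Pi_NP_n\e\|^2>C\log(1/\delta)\Big\}\le2\delta .
\]
The constant does not depend on $N'$. Let $N'\to\infty$ and put $x=C\log(1/\delta)$. For $x<C\log2$ the bound \eqref{maxineq} is trivial. \qed

\subsection{Proof of Theorem \ref{strong}}

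\emph{Assertion 1.} The sequence $s_N$ decreases to a limit $s_\infty$. Each $s_N$ satisfies \eqref{ratio}, where $\bar\rho=\bar s_N$ is the ratio of expectations in the statement. If $\inf\bar s_N=0$, then $s_\infty=0$ a.s. Otherwise $\Pro\{s_\infty<t\}=\lim_N\Pro\{s_N<t\}$ tends to $0$ with $t$, and $s_\infty>0$ a.s.

\emph{Assertion 2.} After a linear change of parameter, $\alpha^*\vt=\vt_p$. In the notation of the proof of Lemma \ref{tame}, the partitioned regression formulas read
\[
s_n=1/d_n,\qquad\alpha^*(\hat\vt_n-\vt)=\sqrt{s_n}\,\langle q_n,\e\rangle .
\]
Since $d_n\to\infty$, all stages are finite. Apply \eqref{stage} with $\delta=j^{-2}$ to the stage of index $j$, and \eqref{ratio} with $K=2^{j/2}$ at its first time. By the Borel--Cantelli lemma, almost surely, for all large $j$ and all $n$ in that stage,
\[
\langle q_n,\e\rangle^2\le C\log j,\qquad d_n\ge2^{j/2}.
\]
So $\langle q_n,\e\rangle^2\le C\log\log d_n$ for all large $n$, as required.

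\emph{Assertion 3.} Give $\vt$ the standard Gaussian prior. The posterior law of $\alpha^*\vt$ is Gaussian, with variance
\[
v_N=\alpha^*(I+\br_N)^{-1}\alpha\ge s_N/\big(1+\|\br_{N_0}^{-1}\|\big).
\]
Let $\Theta_0$ be the Borel set of those $\vt\in\Theta$ for which $\inf\bar s_N>0$. On $\{\vt\in\Theta_0\}$, the sequence $v_N$ decreases a.s. to a limit $v_\infty>0$. For any estimator $Y_N$, the bound on the posterior density gives, under the joint law,
\[
\Pro\{\vt\in\Theta_0,\ |Y_N-\alpha^*\vt|\le\eta\}\le\Pro\{\vt\in\Theta_0,\ v_\infty<\eta\}+\sqrt\eta .
\]
If $Y_N$ is consistent on $\Theta$, the left side tends to $\Pro\{\vt\in\Theta_0\}$. Letting $\eta\to0$, we see that $\Theta_0$ is a null set. \qed

\subsection{Proof of Theorem \ref{stat}}

Here the constants may depend on the filters and on $\mathbb K$, but not on the noise. By Theorems \ref{main} and \ref{strong} it is enough to prove
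\begin{equation}\label{lmin}
\Pro_\vt\{\lambda_{\min}(\br_N)<cN\}\le e^{-cN},\qquad N\ge N_1 .
\end{equation}
Choose $m$ such that the $f_i$ truncated at order $m$ are linearly independent. Since $X_1\ne0$ a.s., we have $N_0\le m+1$. We work with $N\times N$ corners. Put $B=L^{-1}SL$, $B'=TBT^{-1}$ and
\[
\varphi_h(z)=\frac{\sum h_if_i(z)}{1-\sum\vt_if_i(z)}=\sum_{i\ge1}b_iz^i .
\]
Then $G'_h=\varphi_h(B')$, and $(b_1,\dots,b_m)\ne0$ when $h\ne0$.

\emph{Diagonal blocks.} By stationarity, $S\Gamma_NS^*-\Gamma_N$ vanishes outside its first row and column. This is the displacement structure of Toeplitz matrices \cite{KKM}. Hence $\rank(BB^*-I)\le2$ and $\rank(B'B'^*-I)\le\kappa=4k+2$.

For a square matrix $A$, the ranks of $AA^*-I$ and $A^*A-I$ are equal; call this number the defect of $A$. If $A$ is lower triangular, passing to an upper left corner takes a principal submatrix of $AA^*$. Passing to a lower right corner takes a principal submatrix of $A^*A$. So neither operation increases the defect.

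The nilpotent matrix $B'$ is strictly lower triangular in some orthonormal basis. In this basis consider $\lfloor N/l\rfloor$ consecutive diagonal blocks of size $l=m\kappa+1$. Each block $A$ has defect at most $\kappa$, and $\varphi_h(A)$ is the corresponding block of $G'_h$. We claim that
\begin{equation}\label{block}
\|\varphi_h(A)\|\ge c\qquad\text{for }\|h\|=1 .
\end{equation}
For each $(h,\vt)$ there are $j\le m$ and $\rho\in(0,1)$ such that
\[
|b_j|\rho^j-\sum_{i<l,\ i\ne j}|b_i|\rho^i\ge c .
\]
Indeed, the left side is positive if $b_j$ is the first nonzero coefficient and $\rho$ is small. It stays positive for nearby $(h,\vt)$, so compactness gives a uniform $c$.

Since $l>m\kappa$, there is a unit vector $x$ with $(A^*A-I)A^ix=0$ for $0\le i<m$. Then $\|A^ix\|=1$ for $i\le m$. As $A$ is nilpotent, $\rho^{-n}\|A^nx\|$ attains its maximum, and it does so at some $n\ge m$. The nonzero vector $v=A^{n-j}x$ satisfies $\|A^iv\|\le\rho^{i-j}\|A^jv\|$ for all $i\ge0$. Therefore $\|\varphi_h(A)v\|\ge c\rho^{-j}\|A^jv\|\ge c\|v\|$, which proves \eqref{block}.

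\emph{One direction.} We argue block by block, as in the small-ball method of \cite{SMTJR}. Given the earlier blocks of $\e$, a block $Y$ of $G'_h\e$ is Gaussian, with variance at least $c^2$ in some direction. So the conditional mean of $e^{-\|Y\|^2/2}$ is at most $(1+c^2)^{-1/2}$. Multiplying these bounds, we find $c_1>0$ such that
\begin{equation}\label{ball}
\Pro\{\|G'_h\e\|^2\le c_1N\}\le e^{-c_1N},\qquad\|h\|=1,\ N\ge l .
\end{equation}

\emph{All directions.} Let $K=e^{\nu N}$ with $\nu>0$ small, let $\eta=K^{-2}$, and write $|h|_\I^2=h^*\I h$. By Lemma \ref{structure} and \eqref{density}, with probability $1-CK^{-c}$ we have, for all $h$,
\[
\|G_h\e\|^2\ge|h|_\I^2/K,\qquad\|G'_hT\e\|\le K|h|_\I,\qquad\|\e^\eta-T\e\|\le1/K .
\]
A unit vector $h$ with $|h|_\I>K$ then satisfies $\|G_h\e\|^2\ge K$.

The set of the remaining unit vectors contains a $1/K$-net, for the norm $|\cdot|_\I$, with at most $(3K^2)^p$ points. By \eqref{density} and \eqref{ball}, we have $\|G'_h\e^\eta\|^2>c_1N$ at all points of the net, except with probability $3^pK^{2p+2k}e^{-c_1N}$. This is exponentially small if $\nu$ is small enough. On the net $\|G'_h\|\le CK$. So every remaining unit vector satisfies
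\[
\|G_h\e\|\ge\|TG_h\e\|=\|G'_hT\e\|\ge\sqrt{c_1N}-C .
\]
This proves \eqref{lmin}. \qed

\subsection{Proof of Theorem \ref{delay}}

Write $\star$ for convolution on $[0,\infty)$ and $a_h=\sum h_ia_i$. Let $x$ be the continuous solution of the Volterra equation $x=1+1\star a_\vt\star x$. Then $X_t=\int_0^tx(t-s)\,dW_s$, and
\[
h^*g(t)=\int_0^t\phi_h(t-s)\,dW_s,\qquad\phi_h=a_h\star x .
\]
Also $\hat\vt_t-\vt=\br_t^{-1}M_t$, where $M_t=\int_0^tg\,dW$. Let $\mathsf G_h$ be the operator of convolution with $\phi_h$.

For $h\ne0$, this operator has infinite rank on $L^2[0,t_0]$. Indeed, $1\star a_h=\phi_h-1\star a_\vt\star\phi_h$, so $\phi_h$ does not vanish a.e. on $[0,t_0]$. For small $s$, the images of the indicators of $[s,t_0]$ are then nonzero and their supports begin at different points, so they are linearly independent. By compactness there is $\rho>0$ such that, for all unit $h$, the Hilbert--Schmidt distance on $L^2[0,t_0]$ from $\mathsf G_h$ to the operators of rank at most $2k$ is at least $2\rho$.

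Divide time into intervals of length $t_02^{-j}$, and let $e_n$ be their normalized indicators. Put $\e_n=\int e_n\,dW$. Let $G_h(n,m)=\langle e_n,\mathsf G_he_m\rangle$ for $m<n$, and $G_h(n,m)=0$ otherwise. These matrices are strictly lower triangular and Toeplitz, so they commute. Theorem \ref{main} applies to them, with white noise and zero parameter. As $j\to\infty$, they converge to $\mathsf G_h$ in Hilbert--Schmidt norm on bounded time intervals. By the It\^o isometry, the discrete martingale and bracket converge in probability to $M_t$ and $\br_t$, at each $t\ge t_0$ for which $t/t_0$ is dyadic.

Fix such a $t$. For large $j$ the discrete filters are linearly independent on $[0,t]$, so $D\not\equiv0$. The matrix $G'_h-G_h$ has rank at most $2k$. Considering the $\lfloor t/t_0\rfloor$ diagonal blocks of duration $t_0$, we obtain for large $j$
\[
C\,h^*\I h\ge\|G'_h\|_\HS^2\ge\lfloor t/t_0\rfloor\,\rho^2\|h\|^2 .
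\]
Assertion 1 of Lemma \ref{structure} now gives, in the limit,
\[
\Pro_\vt\big\{\lambda_{\min}(\br_t)<c\rho^2\lfloor t/t_0\rfloor/K\big\}\le CK^{-c}.
\]
So $\br_{t_0}$ is a.s. invertible, and by monotonicity $t/\lambda_{\min}(\br_t)$, $t\ge t_0$, is bounded in probability.

It follows that the discrete estimation errors converge in probability to $\hat\vt_t-\vt$. Thus \eqref{maxineq} passes to the limit for every finite set of dyadic times, and extends to all times by continuity of the paths. Finally,
\[
t\sup_{s\ge t}\|\hat\vt_s-\vt\|^2\le\frac{t}{\lambda_{\min}(\br_t)}\;\sup_{s\ge t}\,(\hat\vt_s-\vt)^*\br_t(\hat\vt_s-\vt)
\]
is bounded in probability. The supremum on the left is nonincreasing in $t$, so it tends to zero almost surely. \qed

\end{document}
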